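\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{oss}{Remark}[section]
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\A{\mathscr A}\def\LL{\mathscr L}\def\NN{\mathscr N}
\def\1{\mathbf 1}\def\bb{\mathbf b}\def\DD{\mathrm D}\def\eps{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\sc Uniform Gaussian Approximation\\ of Berry's Nodal Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
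We study the nodal length of Berry's planar random wave with energy $4\pi^2E$, and the number of phase singularities of its complex version, as processes indexed by sets. We show that, once centered and normalised, each can be coupled with a white noise so that the error is $O(1/\log E)$ in $L^p$, for any given $p$, uniformly over all convex subsets of a square. The same holds over bounded families of domains with piecewise $C^{1,\beta}$ boundary, for every $\beta>0$. The rate is optimal, and the result fails for $\beta=0$. In particular, the fields obtained by restriction to rectangles converge weakly to a Wiener sheet. This answers two questions of Peccati and Vidotto.
\end{abstract}

\section{Introduction}

This paper is concerned with the high-energy fluctuations of the nodal set of {\bf Berry's random wave model} \cite{Be77,Be02}, when the domain in which this set is measured varies over an infinite family. Nourdin, Peccati and Rossi \cite{NPR19} proved a central limit theorem (CLT) for the nodal length, and for the number of phase singularities, in one fixed domain. Peccati and Vidotto \cite{PV20} showed that, for finitely many domains, the joint limit is given by a white noise. They asked whether this convergence holds in a functional sense, both for set-indexed processes and for the two-parameter fields associated with rectangles.

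\smallskip

Our main result answers both questions, in the real and in the complex case. It provides a coupling with white noise whose error is uniform over large classes of sets and has the optimal order $1/\log E$. It also identifies the H\"older regularity of boundaries at which uniform convergence breaks down.

\smallskip

The closest earlier works are the following. For rectangles, weak convergence of the fourth chaotic projection was proved in \cite{PV20}. Notarnicola, Peccati and Vidotto \cite{NPV23} showed that the second projection of the nodal length vanishes uniformly, and obtained functional limits for discretised and truncated versions of the field. Gass and Peccati \cite{GP25} proved convergence to a Wiener sheet for non-degenerate fields with square-integrable covariance, and record Berry's model as an open case. As for rates, Vidotto \cite{Vi21} obtained the Wasserstein bound $O((\log E)^{-1/2})$ for the dominant term of the nodal length of a single convex body, following the work \cite{MRW20} on the sphere.

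\smallskip

\noindent{\bf Some conventions.} We write $\|\cdot\|_p$ for the norm of $L^p(\P)$, $|f|_2$ for the norm of $L^2(\R^2)$, $|D|$ for the area of $D$, and $\la x\ra=1+|x|$. The $p$-Wasserstein distance is $\mathcal W_p$. Outer expectations are used for suprema that are not known to be measurable. The constants $c,C>0$ may change from line to line and depend on fixed parameters such as $p,\beta,M$, but never on $E$ or on the sets and test functions involved.

\smallskip

\noindent{\bf Plan.} Section 2 describes the model and Section 3 states the results. Section 4 gives an application to discrepancies. The proofs are in Section 5, and Appendix A collects auxiliary facts.

\section{The model}

Let $b$ be the centered, real analytic Gaussian field on $\R^2$ with covariance $J_0(|x-y|)$, and let $\widehat b$ be an independent copy. For $E\ge2$, put $R=2\pi\sqrt E$. The {\bf real} and {\bf complex Berry random waves} with energy $4\pi^2E$ are
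$$B_E(x)=b(Rx),\qquad B_E^{\mathbb C}(x)=b(Rx)+i\,\widehat b(Rx).$$
For a bounded Borel set $D$, the {\bf nodal length} and the number of {\bf phase singularities} are
$$\LL_E(D)={\rm length}\big(B_E^{-1}(0)\cap D\big),\qquad \NN_E(D)=\#\big((B_E^{\mathbb C})^{-1}(0)\cap D\big).$$
Their means are $\pi\sqrt{E/2}\,|D|$ and $\pi E|D|$. Throughout the paper, $\xi_E(D)$ denotes either one of
\begin{equation}\label{xi}
\sqrt{\frac{512\pi}{\log E}}\Big(\LL_E(D)-\pi\sqrt{E/2}\,|D|\Big),\qquad
\sqrt{\frac{32\pi}{11E\log E}}\Big(\NN_E(D)-\pi E|D|\Big),
\end{equation}
and every statement covers both cases. A {\bf white noise} is a centered Gaussian family $\{G(f):f\in L^2(\R^2)\}$ with $\E[G(f)G(g)]=\int fg$. We write $G(D)=G(\1_D)$.

As in \cite{PV20}, $\A$ is the class of simply connected compact sets with non-empty interior and piecewise $C^1$ boundary. Our uniform estimates involve the following classes.

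\begin{defn}\label{class}
Let $0<\beta\le1$ and $M\ge1$. A compact set $D\subset[0,1]^2$ belongs to $\A_{\beta,M}$ if there is an $M$-Lipschitz closed curve $\gamma:\R/\Z\to[0,1]^2$ such that $\1_D$ coincides, off the curve, with the winding number of $\gamma$, and
\begin{equation}\label{nik}
\int_0^1|\gamma'(t+h)-\gamma'(t)|\,dt\le M|h|^\beta,\qquad h\in\R.
\end{equation}
\end{defn}

A Jordan domain in $[0,1]^2$ with piecewise $C^{1,\beta}$ boundary belongs to $\A_{\beta,M}$, with $M$ depending only on the number of pieces and their $C^{1,\beta}$ norms. All non-empty compact convex subsets of $[0,1]^2$ belong to $\A_{1,8\pi}$: when the boundary is run at constant speed, $\gamma'$ has total variation at most $8\pi$.

\section{Main results}

\subsection{A uniform CLT}

We start from the main theorem of \cite{PV20}, in the normalisation \eqref{xi}.

\begin{thm}[See \cite{NPR19,PV20}]\label{old}
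For fixed $D_1,\dots,D_m\in\A$, the vector $(\xi_E(D_i))_{i\le m}$ converges in distribution to $(G(D_i))_{i\le m}$ as $E\to\infty$.
\end{thm}

The next statement is our main result. In it, $G$ is a version of white noise whose paths on $\A_{\beta,M}$ are bounded and uniformly continuous for the pseudo-distance $|D\triangle D'|$. Its supremum has moments of all orders.

\begin{thm}[\bf Uniform CLT for nodal lengths and phase singularities]\label{main}
Fix $0<\beta\le1$, $M\ge1$ and $2\le p<\infty$. There is a constant $C$ such that, for every $E\ge2$, the random wave and a white noise $G$ can be defined on the same probability space so that
\begin{equation}\label{mainbound}
\Big\|\sup_{D\in\A_{\beta,M}}\big|\xi_E(D)-G(D)\big|\Big\|_p\le\frac{C}{\log E}.
\end{equation}
In particular, $\xi_E$ converges weakly to $G$ in $\ell^\infty(\A_{\beta,M})$.
\end{thm}

The unit square can be replaced by any bounded window. Indeed, the fields are stationary and, as processes in $D$, $\xi_E(\lambda D)$ and $\lambda\sqrt{\log(\lambda^2E)/\log E}\;\xi_{\lambda^2E}(D)$ have the same law. Since \eqref{mainbound} gives $\Var\xi_E(D)=|D|+O(1/\log E)$, we also get a rate for vectors normalised by their exact variances.

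\begin{cor}\label{fdd}
Let $D_1,\dots,D_m\in\A$ have piecewise $C^{1,\beta}$ boundaries, and let $p<\infty$. Then the $\mathcal W_p$ distance between $\big(\xi_E(D_i)/\sqrt{\Var\xi_E(D_i)}\big)_{i\le m}$ and the centered Gaussian vector with covariance $|D_i\cap D_j|/\sqrt{|D_i||D_j|}$ is $O(1/\log E)$.
\end{cor}

Neither the rate nor the condition $\beta>0$ in Theorem \ref{main} can be improved. Call {\bf staircase} a non-empty finite union of rectangles $[0,s]\times[0,t]$, with $s,t\in(0,1]$ dyadic. Staircases belong to $\A$, and satisfy Definition \ref{class} with $\beta=0$ and $M=8$.

\begin{prop}\label{sharp}
{\rm(a)} There are a square $D\subset[0,1]^2$ and $c>0$ such that $\mathcal W_2(\xi_E(D),G(D))\ge c/\log E$ for all large $E$.

{\rm(b)} The supremum of $|\xi_E|$ over all staircases tends to infinity in probability.
\end{prop}

\begin{oss}
Theorem \ref{main} and Proposition \ref{sharp}(b) answer the set-indexed question in \cite[Remark 3.2]{PV20}. Uniform convergence holds on the convex bodies of a bounded window, and fails on the elements of $\A$ in that window. The threshold is the one found by Dudley for white noise itself \cite{Du74,Du79}. Part (a) refers to the normalisation \eqref{xi}; we do not claim that Corollary \ref{fdd} is optimal. Theorem \ref{old} is recovered for the whole of $\A$ in Remark \ref{recover}.
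\end{oss}

\subsection{A full weak convergence result}

Let $X_E(t_1,t_2)=\xi_E([0,t_1]\times[0,t_2])$. Restricting Theorem \ref{main} to rectangles gives the following statement. It answers the question in \cite[Section 3.2]{PV20}, whose real case is Question A of \cite{NPV23}.

\begin{thm}
For every $p<\infty$ and $E\ge2$, one can couple $X_E$ with a Wiener sheet $\mathbf W$ so that $\|\sup_{[0,1]^2}|X_E-\mathbf W|\,\|_p\le C/\log E$. Hence $X_E$ converges weakly to $\mathbf W$ in the Skorohod space $\mathbf D_2$.
\end{thm}

\section{Application to nodal discrepancies}

Uniform bounds allow the domain to be chosen after the wave has been observed. For instance, let $\mathfrak d_E$ and $\mathfrak d$ be the suprema of $|\xi_E|$ and $|G|$ over the compact convex subsets of $[0,1]^2$. Since $|\mathfrak d_E-\mathfrak d|$ is at most the supremum in \eqref{mainbound} for $\A_{1,8\pi}$, we obtain the following.

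\begin{thm}
For every $p<\infty$, $\mathcal W_p(\mathfrak d_E,\mathfrak d)=O(1/\log E)$. In particular, with suprema over the same convex sets,
\begin{align*}
\E\sup_D\big|\LL_E(D)-\pi\sqrt{E/2}\,|D|\big|&=\E[\mathfrak d]\sqrt{\frac{\log E}{512\pi}}+O\Big(\frac1{\sqrt{\log E}}\Big),\\
\E\sup_D\big|\NN_E(D)-\pi E|D|\big|&=\E[\mathfrak d]\sqrt{\frac{11E\log E}{32\pi}}+O\Big(\sqrt{\frac E{\log E}}\Big).
\end{align*}
\end{thm}

Thus the largest deviation over all convex sets has the same order as the deviation of a single one.

\section{Proofs of main results}

We work at unit wavenumber. Put $\bb=b$ and $k=1$ in the real case, and $\bb=(b,\widehat b)$ and $k=2$ in the complex case. For a smooth map $u$ with values in $\R^k$, let $\mu_u$ be the $(2-k)$-dimensional Hausdorff measure on $u^{-1}(0)$. Set $\mu=\mu_\bb$, $\mu(g)=\int g\,d\mu$ and $\ell=\log R$. Then
$$\xi_E(D)=\frac{\mu(RD)-\E\mu(RD)}{\sigma},\qquad \sigma^2=vR^2(\ell-\log2\pi),$$
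where $v=1/(256\pi)$ if $k=1$ and $v=11/(64\pi^3)$ if $k=2$. Unless otherwise stated, $E$ is large. It suffices to prove \eqref{mainbound} for $p>48/\beta$.

Let $H$ be the Gaussian Hilbert space generated by $\bb$. We use the Malliavin derivative $\DD$, the Ornstein--Uhlenbeck semigroup $P_t$, its generator $L$, and the Sobolev norms $\|\cdot\|_{s,p}$; see Appendix \ref{chaos}. We denote by $\pi_m$ the projection on the sum of the chaoses of order at least $m$, and say that $F$ has {\bf rank} at least $m$ if $\pi_mF=F$.

For $N\ge1$, let $V_z^N\subset H$ be spanned by the derivatives of order at most $N$ of the components of $\bb$ at $z$. A variable is {\bf $(z,N)$-local} if it is measurable with respect to $V_z^N$. The operators $\pi_m$, $P_t$ and $L^{-1}$ preserve this property.

\subsection{Moment estimates}

Since $\bb$ is analytic, its restriction to any disc generates all of $H$. We therefore begin by approximating nodal statistics with local variables. The non-degeneracy estimate in the next proof is a quantitative Bulinskaya lemma, in the spirit of \cite{NS16}. General results on the finiteness of nodal moments are in \cite{GS24}.

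\begin{lem}\label{local}
Let $g\in C^1$ be supported in the disc $B(z,1)$. Set $F=\mu(g)$ and $F^{(N)}=P_{e^{-N}}\E[F\,|\,V_z^N]$. For every $2\le p<\infty$,
$$\|F\|_p\le C\|g\|_{C^1},\qquad \|F-F^{(N)}\|_p\le Ce^{-cN}\|g\|_{C^1}.$$
\end{lem}

\begin{proof}
Assume $z=0$ and $\|g\|_{C^1}=1$. On $B=\overline{B(0,2)}$, let $\|u\|_{C^2}=\sum_{i\le2}\sup_B|\nabla^iu|$. Write $s(\nabla u)$ for the $k$-th singular value of the Jacobian matrix, and set
$$\lambda(u)=\min_B\big(|u|+s(\nabla u)\big),\qquad\Theta(u)=1+\|u\|_{C^2}+1/\lambda(u).$$

\emph{Step 1: deterministic stability.} Let $u,u'$ be smooth, with $\Theta=\Theta(u)<\infty$ and $\|u-u'\|_{C^2}\le1/(2\Theta)$. Then $u_t=u+t(u'-u)$ satisfies $\Theta(u_t)\le2\Theta$ for $t\in[0,1]$. In a disc of radius $c\Theta^{-2}$ centered at a zero of $u_t$ in $B(0,1)$, the zero set is a single point if $k=2$, and a $1$-Lipschitz graph if $k=1$. Hence $\mu_{u_t}(B(0,1))\le C\Theta^4$.

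The zero set moves with velocity $w_t=-\nabla u_t^{T}(\nabla u_t\nabla u_t^T)^{-1}(u'-u)$, and on it $|w_t|+|\nabla w_t|\le C\Theta^C\|u-u'\|_{C^2}$. The derivative of $\mu_{u_t}(g)$ in $t$ is $\int(\nabla g\cdot w_t+g\,{\rm div}_{\rm tan}w_t)\,d\mu_{u_t}$, the tangential divergence being absent if $k=2$. Therefore
\begin{equation}\label{stab}
|\mu_u(g)-\mu_{u'}(g)|\le C\Theta^C\|u-u'\|_{C^2}.
\end{equation}

\emph{Step 2: non-degeneracy.} At a fixed point, $\bb(x)$ and $\nabla\bb(x)$ are independent and non-degenerate. Thus $\P(|\bb(x)|+s(\nabla\bb(x))\le y)\le Cy^ky^{3-k}=Cy^3$. If $\lambda(\bb)<r<1$ and $\|\bb\|_{C^2}\le r^{-1/10}$, then this event occurs with $y=Cr^{9/10}$ at one of the $O(r^{-2})$ points of a fixed $r$-net of $B$. Since $\|\bb\|_{C^2}$ has all moments, we get $\P(\Theta(\bb)>t)\le Ct^{-1/2}$.

Together with \eqref{stab} and Markov's inequality, this proves the following fact.

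\smallskip
$(*)$ \emph{Let $\bb'$ be a smooth random map with $\E\|\bb-\bb'\|_{C^2}\le Ce^{-N/2}$. Outside an event of probability at most $Ce^{-cN}$, one has $\lambda(\bb')>0$ and $|\mu_\bb(g)-\mu_{\bb'}(g)|\le Ce^{-cN}$.}
\smallskip

\emph{Step 3: moments.} Let $T_N$ be the Taylor polynomial of $\bb$ of degree $N$ at $0$. Every partial derivative of $b$ has variance at most $1$, so
$$\E\|\bb-T_N\|_{C^2}\le C\sum_{n>N}n^24^n/n!\le Ce^{-N}.$$
If $\lambda(T_N)>0$, then $|\mu_{T_N}(g)|\le CN^2$, by B\'ezout's theorem if $k=2$ and by Crofton's formula if $k=1$. By $(*)$, $\P(|F|>CN^2)\le Ce^{-cN}$ for all $N$. This gives the first bound.

\emph{Step 4: approximation.} If $\bb'$ in $(*)$ has the law of $\bb$, then Step 3 and the Cauchy--Schwarz inequality on the exceptional event give $\|\mu_\bb(g)-\mu_{\bb'}(g)\|_p\le Ce^{-cN}$. We use this twice.

First let $\bb'$ be a conditionally independent copy of $\bb$ given $V_0^N$. The two fields have the same $T_N$, so $(*)$ applies, and $\E[\mu_{\bb'}(g)|\bb]=\E[F|V_0^N]$. Next let $\bb'=e^{-t}\bb+\sqrt{1-e^{-2t}}\,\bb''$, with $t=e^{-N}$ and $\bb''$ an independent copy. Again $(*)$ applies, and $\E[\mu_{\bb'}(g)|\bb]=P_tF$ by Mehler's formula. By Jensen's inequality, both $\E[F|V_0^N]$ and $P_tF$ are within $Ce^{-cN}$ of $F$ in $L^p$. Since $P_t$ is a contraction, the second bound follows.
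\end{proof}

The next lemma is a dimension-free form of the argument, based on Meyer's inequalities, by which Nourdin and Nualart \cite{NN20} proved tightness in the Breuer--Major theorem; see also \cite{CNN20}.

\begin{lem}\label{meyer}
Let $2\le p<\infty$ and $m\ge1$. If $(F_z)$ is a finite family in which $F_z\in L^p$ is $(z,N)$-local with rank at least $m$, then
$$\Big\|\sum_zF_z\Big\|_p^2\le CN^m\sum_{z,w}\la z-w\ra^{-m/2}\|F_z\|_p\|F_w\|_p.$$
\end{lem}

\begin{proof}
Let $\mathcal R=\DD^m(-L)^{-m/2}\pi_1$. Let $\mathcal T$ multiply the $n$-th chaos by $\prod_{i<m}(1-i/n)^{-1}$ if $n\ge m$, and by $0$ otherwise. By (M1) and (M2) in Appendix \ref{chaos}, both operators are bounded on $L^r$ for $1<r<\infty$.

Put $u_z=\mathcal R\mathcal TF_z$. It takes values in $(V_z^N)^{\otimes m}$, and $\|\,|u_z|\,\|_p\le C\|F_z\|_p$. Comparing chaos expansions shows that $\E[F_zY]=\E\la u_z,\mathcal RY\ra$ for all $Y\in L^2$. By duality,
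$$\Big\|\sum_zF_z\Big\|_p^2\le C\Big\|\,\Big|\sum_zu_z\Big|\,\Big\|_p^2\le C\sum_{z,w}\|\la u_z,u_w\ra\|_{p/2}.$$
Lemma \ref{cov}(ii) gives $|\la u_z,u_w\ra|\le(CN\la z-w\ra^{-1/2})^m|u_z||u_w|$, and the claim follows.
\end{proof}

Fix a smooth partition of unity $\chi_z=\chi(\cdot-z)$, $z\in\Z^2$, with $\chi$ supported in $B(0,1)$. For $g\in C^1_c$, define
$$[g]^2=\sum_{z\in\Z^2}\|g\|^2_{C^1(B(z,1))},\qquad \mu_N(g)=\sum_{z\in\Z^2}\pi_6\big(\mu(\chi_zg)^{(N)}\big).$$

\begin{prop}\label{moments}
If $g\in C^1$ is supported in $B(0,CR)$ and $2\le p<\infty$, then
$$\|\pi_4\mu(g)\|_p\le C\sqrt\ell\,[g],\qquad\|\pi_6\mu(g)\|_p\le C[g],\qquad\|\pi_6\mu(g)-\mu_N(g)\|_p\le Ce^{-cN}[g].$$
\end{prop}

\begin{proof}
Write $F_z=\mu(\chi_zg)=\sum_{n\ge1}(F_z^{(n)}-F_z^{(n-1)})$, with $F_z^{(0)}=0$. The $n$-th term is $(z,n)$-local, and its $L^p$ norm is at most $Ce^{-cn}\|g\|_{C^1(B(z,1))}$ by Lemma \ref{local}. For each $n$, apply $\pi_m$ and Lemma \ref{meyer}. The sum of $\la z\ra^{-m/2}$ over $|z|\le CR$ is $O(\ell)$ for $m=4$ and $O(1)$ for $m=6$. It remains to sum $n^{m/2}e^{-cn}$ over $n\ge1$, or over $n>N$.
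\end{proof}

Fix a smooth probability density $\varphi$ supported in $B(0,1)$, and let $\varphi_\eps=\eps^{-2}\varphi(\cdot/\eps)$. For $f\in L^2$ supported in a fixed window and $\eps\le1$, put $S_\eps f=f(\cdot/R)*\varphi_\eps$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Seps}
\|S_\eps f\|^2_{C^1(B(z,1))}\le C\eps^{-4}\int_{B(z,2)}f(x/R)^2\,dx.
\end{equation}
Define $\zeta(f)=\sigma^{-1}\pi_4\mu(S_1f)$, and let $\zeta_4(f)$ be its projection on the fourth chaos. Odd chaoses vanish, so $\zeta-\zeta_4=\pi_6\zeta$. Proposition \ref{moments} and \eqref{Seps} give
\begin{equation}\label{zeta}
\|\zeta(f)\|_p\le C|f|_2,\qquad\|\zeta(f)-\zeta_4(f)\|_p\le C\ell^{-1/2}|f|_2.
\end{equation}
By \eqref{low} below, $\zeta(f)$ is the integral of $f$ against a continuous random function.

\subsection{From triangles to general sets}

Let $\gamma$ be as in Definition \ref{class}. Split $[0,1]$ into the $2^n$ dyadic intervals $I_i$, and let $\omega_i$ be the integral over $I_i$ of the distance between $\gamma'$ and its mean on $I_i$. The arc $\gamma(I_i)$ stays within $\omega_i\le2M2^{-n}$ of its chord. By \eqref{nik},
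$$\sum_i\omega_i\le2^n\int_{|h|\le2^{-n}}M|h|^\beta\,dh\le2M2^{-n\beta}.$$
Hence, for $0<r\le2^{-n}$, the closed $r$-neighbourhood of $\gamma(I_i)$ lies in a rectangle $Q_{n,i}(r)$ of diameter $O(2^{-n})$, and
\begin{equation}\label{rect}
\sum_i|Q_{n,i}(r)|\le C\big(2^{-n(1+\beta)}+r\big).
\end{equation}
Call {\bf $n$-triangle} a non-degenerate triangle with vertices in $4^{-n}\Z^2$. A fixed window contains $O(2^{12n})$ of them, each of area at least $16^{-n}/2$.

\begin{lem}\label{maximal}
Let $p>48/\beta$, $a>0$ and $0<\delta\le1$. Let $\nu$ be a random element of $L^2([0,1]^2)$, and write $\nu(D)=\int_D\nu$. If $\|\nu(T)\|_p\le a\min(|T|,\delta)^{1/2}$ for all triangles $T\subset[0,1]^2$, then
$$\Big\|\sup_{D\in\A_{\beta,M}}|\nu(D)|\Big\|_p\le Ca\,\delta^{\beta/16}.$$
\end{lem}

\begin{proof}
Let $\gamma_n$ be the closed polygon whose vertices $x_{n,i}$ are points of $4^{-n}\Z^2\cap[0,1]^2$ nearest to $\gamma(i2^{-n})$. Let $w_n$ be its winding number. Then $w_0=0$, and $w_n\to\1_D$ almost everywhere.

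The difference $w_{n+1}-w_n$ is the sum of the winding numbers of the pentagons
$$(x_{n,i},\ x_{n+1,2i},\ x_{n+1,2i+1},\ x_{n+1,2i+2},\ x_{n,i+1}).$$
Almost everywhere, each of these is a signed sum of the indicators of at most three $(n+1)$-triangles contained in $Q_{n,i}(4^{-n})$. By \eqref{rect} and the Cauchy--Schwarz inequality, the sum of $|T|^{1/2}$ over all the triangles used at step $n$ is at most $C2^{-n\beta/2}$. So $\1_D=\sum_n(w_{n+1}-w_n)$ in $L^2$, and
$$\sup_D|\nu(D)|\le C\sum_{n\ge1}2^{-n\beta/2}\max_T\frac{|\nu(T)|}{|T|^{1/2}},$$
the maximum being over the $n$-triangles in $[0,1]^2$. The $L^p$ norm of this maximum is at most
$$Ca\,2^{12n/p}\min(1,16^n\delta)^{1/2}\le Ca\,2^{12n/p+n\beta/4}\,\delta^{\beta/16}.$$
The resulting series converges because $12/p<\beta/4$.
\end{proof}

\begin{prop}\label{smooth}
One has $\big\|\sup_{D\in\A_{\beta,M}}|\xi_E(D)-\zeta(\1_D)|\big\|_p\le C\ell^{-3/2}$.
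\end{prop}

\begin{proof}
Let $\eps=1/\ell$ and $\xi^*(f)=\sigma^{-1}(\mu(S_\eps f)-\E\mu(S_\eps f))$. We compare $\xi^*$ first with $\zeta$, then with $\xi_E$.

For a triangle $T$ in a fixed window, \eqref{low} gives
$$\sigma\big(\xi^*(\1_T)-\zeta(\1_T)\big)=\pi_4\mu(S_\eps\1_T-S_1\1_T)-c_k\int\nabla S_\eps\1_T\cdot\nabla|\bb|^2.$$
Both $S_\eps\1_T-S_1\1_T$ and $\nabla S_\eps\1_T$ vanish outside the $1$-neighbourhood $\mathcal O$ of $\partial(RT)$. By \eqref{Seps},
$$[S_\eps\1_T-S_1\1_T]^2+|\nabla S_\eps\1_T|_2^2\le C\ell^4\min(R^2|T|,R).$$
We bound the first term by Proposition \ref{moments}. For the second, the covariance of $\nabla|\bb|^2$ is $O(\la x-y\ra^{-1})$ and $\sup_x\int_{\mathcal O}\la x-y\ra^{-1}dy\le C\ell$, so Schur's test and hypercontractivity apply. We obtain
\begin{equation}\label{tri}
\|\xi^*(\1_T)-\zeta(\1_T)\|_p\le C\ell^2\min(|T|,1/R)^{1/2}.
\end{equation}
By Lemma \ref{maximal}, $\|\sup_D|\xi^*(\1_D)-\zeta(\1_D)|\,\|_p\le C\ell^2R^{-\beta/16}$.

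Now let $r=\eps/R$, and choose $n$ with $2^{n(1+\beta/2)}\asymp R$. For large $E$ we have $4^{-n}\le2^{-n(1+\beta)}\le r\le2^{-n-1}$. Each $Q_{n,i}(2r)$ lies in an $n$-triangle $T_i$ of comparable area and diameter. To construct it, enlarge the rectangle by $4^{-n}$ on each side, enclose the result in a right triangle of twice its area, and move the vertices to nearest lattice points. By \eqref{rect}, $\sum_i|T_i|\le Cr$.

The function $\1_{RD}-S_\eps\1_D$ has integral zero, is bounded by $1$, and vanishes at distance greater than $\eps$ from $R\gamma$. Its modulus is therefore at most $\sum_iS_\eps\1_{T_i}$. Since $\mu$ is a positive measure,
$$|\xi_E(D)-\xi^*(\1_D)|\le\sum_i\xi^*(\1_{T_i})+C\sigma^{-1}R^2r\le C(2^nr)^{1/2}\max_T\frac{|\xi^*(\1_T)|}{|T|^{1/2}}+C\ell^{-3/2}.$$
The maximum is over the $n$-triangles in a fixed window, and does not depend on $D$. By \eqref{zeta} and \eqref{tri}, its $L^p$ norm is at most $C\ell^22^{12n/p}$. As $(2^nr)^{1/2}\le C2^{-n\beta/4}$, the first term is $O(R^{-c})$ in $L^p$.
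\end{proof}

\subsection{The Gaussian coupling}

The next lemma adapts the transport bound in terms of Stein kernels of Ledoux, Nourdin and Peccati \cite{LNP15}. We need two features of this version. The seminorm is arbitrary, and the hypothesis involves only the symmetric part of $\Gamma$.

\begin{lem}\label{transport}
Let $X$ be a random vector in $\R^d$ and $\Gamma$ a random matrix, both in $L^p$, such that
$$\E\big[\la X,\nabla\psi(X)\ra-\tr\nabla^2\psi(X)\big]=\E\tr\big(\Gamma\,\nabla^2\psi(X)\big),\qquad\psi\in C_c^\infty(\R^d).$$
Let $Z$ be standard Gaussian and independent of $(X,\Gamma)$, and let $\mathsf n$ be a seminorm. Then $X$ can be coupled with a standard Gaussian vector $Z'$ so that $\|\mathsf n(X-Z')\|_p\le\|\mathsf n(\Gamma Z)\|_p$.
\end{lem}

\begin{proof}
Put $X_t=X\cos t+Z\sin t$ for $t\in[0,\pi/2]$. Using the hypothesis conditionally on $Z$, and Gaussian integration by parts in $Z$, we get
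$$\frac d{dt}\E\psi(X_t)=-\sin t\cos t\;\E\tr\big(\Gamma\nabla^2\psi(X_t)\big)=-\cos t\;\E\la\Gamma Z,\nabla\psi(X_t)\ra.$$
So the laws of $X_t$ solve the continuity equation with velocity $w_t(x)=-\cos t\,\E[\Gamma Z|X_t=x]$, and $\int\E|w_t(X_t)|^p\,dt<\infty$. Under these conditions, the superposition principle \cite[Theorem 8.2.1]{AGS08} provides a process $Y$ with absolutely continuous paths such that $Y_t$ has the law of $X_t$ and $\dot Y_t=w_t(Y_t)$ for almost every $t$. By the inequalities of Minkowski and Jensen,
$$\|\mathsf n(Y_0-Y_{\pi/2})\|_p\le\int_0^{\pi/2}\cos t\,dt\;\|\mathsf n(\Gamma Z)\|_p.\qedhere$$
\end{proof}

We also need a bound of diagram type.

\begin{lem}\label{four}
For $i=1,\dots,4$, let $F_i\in\mathbb D^\infty$ be $(z_i,N)$-local with rank at least $m_i\ge0$. Set $d_i=\min_{j\ne i}\la z_i-z_j\ra$ and $s=\sum m_i$. Then
$$|\E[F_1F_2F_3F_4]|\le C_sN^{3s}\prod_id_i^{-m_i/4}\|F_i\|_{s,4}.$$
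\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being H\"older's inequality. If, say, $m_1\ge1$, integration by parts gives
$$\E[F_1F_2F_3F_4]=\sum_{j\ne1}\E\Big[\la-\DD L^{-1}F_1,\DD F_j\ra\prod_{i\ne1,j}F_i\Big].$$
Expand the two derivatives in orthonormal bases of $V_{z_1}^N$ and $V_{z_j}^N$. By Lemma \ref{cov}(ii), this produces $O(N^2)$ terms, with coefficients at most $CN(d_1d_j)^{-1/4}$. Each term is an expectation of the same form, with $m_1$ replaced by $m_1-1$ and $m_j$ by $\max(m_j-1,0)$. The induction hypothesis applies to it.
\end{proof}

Let $\mathcal P_j\subset L^2([0,1]^2)$ be the space of functions that are constant on the dyadic squares of side $2^{-j}$. Let $\Pi_j$ be the orthogonal projection on $\mathcal P_j$, with $\Pi_{-1}=0$, and put $\Delta_j=\Pi_j-\Pi_{j-1}$. For a triangle $T\subset[0,1]^2$, the functions $\Delta_j\1_T$ and $\1_T-\Pi_j\1_T$ vanish at distance greater than $3\cdot2^{-j}$ from $\partial T$. Hence
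\begin{equation}\label{haar}
|\Delta_j\1_T|_2^2+|\1_T-\Pi_j\1_T|_2^2\le C\min(|T|,2^{-j}).
\end{equation}
Set $J=\lceil16\beta^{-1}\log_2\ell\rceil$, so that $\dim\mathcal P_J\le\ell^C$.

\begin{prop}\label{coupling}
One can couple $\bb$ with a standard Gaussian vector $Z'$ of $\mathcal P_J$ so that
$$\Big\|\sup_{D\in\A_{\beta,M}}\big|\zeta(\Pi_J\1_D)-\la Z',\1_D\ra\big|\Big\|_p\le C/\ell.$$
\end{prop}

\begin{proof}
\emph{Step 1: the Stein kernel.} Let $N=\lfloor\eta\ell\rfloor$, where $\eta=\eta(p)>0$ will be chosen in Step 4. For $f\in\mathcal P_J$, set
$$U(f)=\sigma^{-1}\mu_N(S_1f),\qquad X(f)=\zeta_4(f)+U(f).$$
Proposition \ref{moments} gives $\|U(f)\|_2\le C\ell^{-1/2}|f|_2$ and $\|\zeta(f)-X(f)\|_p\le CR^{-c}|f|_2$. Regard $X$ and the restriction of $\zeta$ as random vectors in $\mathcal P_J$. The seminorm $\mathsf n(u)=\sup_D|\la u,\1_D\ra|$ is at most $|u|_2$, so $\|\mathsf n(\zeta-X)\|_p\le\ell^CR^{-c}$. It is therefore enough to couple $X$ with $Z'$. The field $\bb$ is then sampled from its conditional law given $X$.

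Let $\tau(f,g)=\la\DD X(f),-\DD L^{-1}X(g)\ra$. We identify bilinear forms on $\mathcal P_J$ with matrices. By integration by parts, the hypothesis of Lemma \ref{transport} holds for every $\Gamma$ with the same symmetric part as $\tau-I$.

By \eqref{low}, $\zeta_4(f)=I_4(\kappa(f))$ with $\kappa(f)=\sigma^{-1}\int S_1f(x)\kappa_x\,dx$. The product formula gives $\tau-I=A+B+\mathcal E$, where
$$A(f,g)=\Cov(X(f),X(g))-\la f,g\ra,\qquad B(f,g)=36\,I_4\big(\kappa(f)\widetilde\otimes_2\kappa(g)\big).$$
The remainder $\mathcal E(f,g)$ is the sum of $4I_6(\kappa(f)\widetilde\otimes_1\kappa(g))$, of $72I_2(\kappa(f)\widetilde\otimes_3\kappa(g))$, and of the three terms of $\tau(f,g)$ that involve $U$, each centered. Both $A$ and $B$ are symmetric.

\smallskip
\emph{Step 2: the matrix $A$.} We claim that
\begin{equation}\label{A}
|A(h,h)|\le C(j+1)\ell^{-1}|h|_2^2,\qquad h\in\mathcal P_j,\ j\le J.
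\end{equation}
Let $K(x)=\E[I_4(\kappa_0)I_4(\kappa_x)]$. By Lemma \ref{cov}(i), $|K(x)|\le C\la x\ra^{-2}$. Moreover, the mean of $K$ on the circle of radius $r\ge1$ is $r^{-2}$ times a trigonometric polynomial in $r$, up to $O(r^{-3})$. Hence, for some constant $v'$,
$$\int_{|x|\le r}K(x)\,dx=v'\log r+O(1),\qquad r\ge1.$$

Put $\delta=2^{-j}$, $\tilde h=h*\varphi_{1/R}$ and $\Phi(y)=\int\tilde h(x)\tilde h(x+y)\,dx$. Then $\Phi$ has support in a fixed disc and $|\Phi|\le|h|_2^2$. Since $|h(\cdot+y)-h|_2^2\le C\delta^{-1}|y|\,|h|_2^2$, we also have
$$\big|\Phi(y)-|h|_2^2\big|\le C\delta^{-1}(|y|+1/R)|h|_2^2.$$
Splitting the next integral at $|x|=\delta R$, we find
$$\sigma^2\Var\zeta_4(h)=R^2\int K(x)\Phi(x/R)\,dx=R^2|h|_2^2\big(v'\ell+O(j+1)\big).$$
The same computation, with $\delta=1$ and without smoothing, applies to the indicator of a disc. Comparison with \eqref{var4} then shows that $v'=v$. Finally, $U(h)$ is orthogonal to $\zeta_4(h)$ and has variance at most $C|h|_2^2/\ell$. This proves \eqref{A}.

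\smallskip
\emph{Step 3: the matrix $B$.} We claim that, for $j\le J$ and every triangle $T\subset[0,1]^2$,
\begin{equation}\label{B}
\big\|\,|\Pi_jBh|_2\big\|_p\le C(j+1)\ell^{-1}|h|_2,\qquad h=\Delta_j\1_T.
\end{equation}
Let $e_Q=\delta^{-1}\1_Q$, where $Q$ runs over the dyadic squares of side $\delta=2^{-j}$. By Minkowski's inequality and hypercontractivity, the square of the left-hand side is at most $C\sum_Q|\kappa(h)\otimes_2\kappa(e_Q)|^2$. Lemma \ref{cov}(i) gives
$$|\la\kappa_x\otimes_2\kappa_y,\kappa_{x'}\otimes_2\kappa_{y'}\ra|\le\frac C{\la x-y\ra\la x'-y'\ra\la x-x'\ra\la y-y'\ra}.$$
Also, $\sum_Q\tilde e_Q(y)\tilde e_Q(y')\le\delta^{-2}\1_{\{|y-y'|\le4\delta\}}$. After rescaling by $R$, the sum over $Q$ is thus at most
$$\frac C{\ell^2}\iint\frac{|\tilde h(x)\tilde h(x')|}{|x-x'|}\bigg(\int_{|u|\le4\delta}\frac{du}{\delta^2|u|}\int_{[-1,2]^2}\frac{dy}{|x-y|\,|x'-u-y|}\bigg)dx\,dx'.$$
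The integral in $y$ is at most $C\log(20/|x-x'+u|)$, so the bracket is at most $C(j+1)/\delta$. The function $\tilde h$ is supported in the $4\delta$-neighbourhood of $\partial T$. Over this set, the integral of $|x-x'|^{-1}$ in $x'$ is at most $C\delta(j+1)$, uniformly in $x$. Schur's test now yields \eqref{B}.

\smallskip
\emph{Step 4: the remainder.} We claim that, if $\eta$ is small and $f,g\in\mathcal P_J$ are bounded by $1$,
\begin{equation}\label{E}
\|\mathcal E(f,g)\|_p\le CR^{-c}.
\end{equation}

Consider first the two contractions. View $\kappa(f)$ as an operator from $H$ to $H^{\otimes3}$. The norms of $\kappa(f)\otimes_1\kappa(g)$ and $\kappa(f)\otimes_3\kappa(g)$ are at most $|\kappa(f)|_{\rm op}|\kappa(g)|$, and $|\kappa(g)|\le C$ by \eqref{zeta}. Let $u_1,\dots,u_4$ be components of $(\bb,\nabla\bb)$, and let $e\in H$ and $e'\in H^{\otimes3}$ be unit vectors. Then
$$\int_{B(0,3R)}\la u_1(x),e\ra^2dx\le CR,\qquad\int_{B(0,3R)}\la u_2(x)\otimes u_3(x)\otimes u_4(x),e'\ra^2dx\le CR^{1/2}.$$
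The first bound is Lemma \ref{cov}(iii). The second follows from Schur's test for the Gram kernel, which is $O(\la x-y\ra^{-3/2})$. By the Cauchy--Schwarz inequality, $|\kappa(f)|_{\rm op}\le C\sigma^{-1}R^{3/4}\le CR^{-1/4}$. Hypercontractivity then bounds these two terms in $L^p$.

Each of the three remaining terms is the centered version of some $\la\DD Y,\DD Y'\ra$. Here $Y$ and $Y'$ have the form $\sigma^{-1}\sum_zY_z$, with $z$ running over the points of a translate of $\Z^2$ in $B(0,3R)$. (The variable $\zeta_4$ is an average of such sums over translates, which is harmless by Minkowski's inequality.) The summands are $(z,N)$-local, and $\|Y_z\|_{s,4}\le C_se^{sN}$ by Lemma \ref{local} and (M3). They have rank at least $4$ in both sums, and at least $6$ in one of them.

As in second order Poincar\'e inequalities \cite{Ch09,NPRe09}, we start from
$$\Var\la\DD Y,\DD Y'\ra\le2\,\E|\DD^2Y\,\DD Y'|^2+2\,\E|\DD^2Y'\,\DD Y|^2.$$
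The two terms are treated in the same way. The first expectation equals
$$\sigma^{-4}\sum_{z_1,\dots,z_4}\E\la\DD^2Y_{z_2}\DD Y'_{z_1},\DD^2Y_{z_3}\DD Y'_{z_4}\ra.$$
Let $m_i\in\{4,6\}$ be the rank bound of the variable at $z_i$; at least two of these equal $6$. Expand all derivatives in orthonormal bases of the spaces $V_{z_i}^N$. This produces one inner product of basis vectors for each edge of the path $1-2-3-4$, and lowers the ranks by $1,2,2,1$. By Lemmas \ref{cov}(ii) and \ref{four}, the summand is at most
\begin{equation}\label{path}
Ce^{CN}\prod_{i=1}^4d_i^{-m_i/4}\prod_{i=1}^3\frac{(d_id_{i+1})^{1/4}}{\la z_i-z_{i+1}\ra^{1/2}}.
\end{equation}
Each factor in the last product is at most $1$.

Let $\{a,a'\}$ be a pair of indices minimising $\rho=\la z_a-z_{a'}\ra$. Some edge of the path joins this pair to a third index $n$; call $n'$ the fourth one. Put $t=\min(\la z_n-z_a\ra,\la z_n-z_{a'}\ra)$, so that $t\ge d_n$. The first product in \eqref{path} is at most $\rho^{-3}d_n^{-1}d_{n'}^{-1}$, and the factor of the chosen edge is at most $(\rho/t)^{1/4}$. Hence \eqref{path} is at most
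$$Ce^{CN}\rho^{-11/4}\,t^{-1/4}\,d_n^{-1}d_{n'}^{-1}.$$
We sum this bound for each of the finitely many choices of indices. Since $d_n^{-1}\le t^{-1}+d_{n'}^{-1}$, the sum of $d_n^{-1}d_{n'}^{-1}$ over $z_{n'}$ is at most $C(R/t+\ell)$. The sum of $t^{-1/4}(R/t+\ell)$ over $z_n$ is at most $CR^{7/4}\ell$. The sum of $\rho^{-11/4}$ over $z_a,z_{a'}$ is at most $CR^2$. Consequently,
$$\Var\la\DD Y,\DD Y'\ra\le Ce^{CN}\sigma^{-4}R^{15/4}\ell\le Ce^{CN}R^{-1/4}.$$

On the other hand, $\|\la\DD Y,\DD Y'\ra\|_{2p}\le Ce^{CN}$. Indeed, $U(f)$ is the image under $P_{e^{-N}}$ of a variable whose $L^{4p}$ norm is at most $CN^3$, by Lemmas \ref{local} and \ref{meyer}. So (M3) bounds its derivative, while hypercontractivity bounds that of $\zeta_4(f)$. Interpolating between $L^2$ and $L^{2p}$, we find that each centered term has $L^p$ norm at most $Ce^{CN}R^{-1/(8p)}$. The constant in the exponent does not depend on $\eta$, so \eqref{E} holds for small $\eta$.

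\smallskip
\emph{Step 5: conclusion.} Let $\Lambda=A+B$. We replace $\Lambda$ by a block triangular matrix, and set
$$\Gamma=\sum_{j=0}^J\Delta_j\Lambda(\Pi_j+\Pi_{j-1})+\mathcal E.$$
Since $\Lambda$ is symmetric, $\Gamma$ has the same symmetric part as $\tau-I$. Let $Z$ be an independent standard Gaussian vector of $\mathcal P_J$, and put $\nu_j=\Delta_j\Lambda(\Pi_j+\Pi_{j-1})Z$. Conditionally on $\bb$, the variable $\nu_j(T)$ is centered Gaussian, with standard deviation at most $2|\Pi_j\Lambda\Delta_j\1_T|_2$. By \eqref{A}, \eqref{B} and \eqref{haar},
$$\|\nu_j(T)\|_p\le C(j+1)\ell^{-1}\min(|T|,2^{-j})^{1/2}.$$
Lemma \ref{maximal} and \eqref{E} therefore give
$$\|\mathsf n(\Gamma Z)\|_p\le\frac C\ell\sum_{j\ge0}(j+1)2^{-\beta j/16}+\ell^CR^{-c}\le\frac C\ell.$$
Lemma \ref{transport} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For any white noise $G$, \eqref{haar} and Lemma \ref{maximal} give
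$$\Big\|\sup_D|G(\Delta_j\1_D)|\Big\|_p\le C2^{-\beta j/16}.$$
So the series $\sum_jG(\Delta_j\1_D)$ converges uniformly on $\A_{\beta,M}$, almost surely and in $L^p$. Its terms are bounded and Lipschitz for $|D\triangle D'|$. We take its sum as the version of $G(D)$ announced before the theorem.

Let $Z'$ be given by Proposition \ref{coupling}, and let $G'$ be an independent white noise. Then $G(f)=\la Z',f\ra+G'(f-\Pi_Jf)$ is a white noise on $[0,1]^2$, and
\begin{align*}
\xi_E(D)-G(D)={}&\big(\xi_E(D)-\zeta(\1_D)\big)+\big(\zeta(\Pi_J\1_D)-\la Z',\1_D\ra\big)\\
&+\zeta(\1_D-\Pi_J\1_D)-\sum_{j>J}G(\Delta_j\1_D).
\end{align*}
We take suprema over $D$ and then $L^p$ norms. The first two terms contribute $O(1/\ell)$, by Propositions \ref{smooth} and \ref{coupling}. The third contributes at most $C2^{-\beta J/16}\le C/\ell$, by \eqref{zeta}, \eqref{haar} and Lemma \ref{maximal}. The fourth obeys the same bound. This proves \eqref{mainbound} for large $E$.

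For $E$ in a bounded range, $\sup_D|\xi_E(D)|\le C(1+\mu(B(0,2R)))$ is bounded in $L^p$ by Lemma \ref{local}, so any coupling will do. \qed

\begin{oss}\label{recover}
If $D\in\A$, then the $1$-neighbourhood of $\partial(RD)$ is covered by $O(R)$ unit discs. Lemma \ref{local}, \eqref{low} and the triangle inequality give $\|\xi_E(D)-\zeta(\1_D)\|_p=O(R/\sigma)=O(\ell^{-1/2})$. By \eqref{zeta}, we may approximate $\1_D$ in $L^2$ by step functions, uniformly in $E$. Thus Theorem \ref{main} implies Theorem \ref{old}, together with convergence of all joint moments.
\end{oss}

\subsection{Proof of Proposition \ref{sharp}}

(a) Theorem \ref{main} shows that $\Var\mu([0,r]^2)=vr^2(\log r+O(1))$ for large $r$. Hence, for $D=[0,\lambda]^2$,
$$\Var\xi_E(D)=\lambda^2\,\frac{\ell+\log\lambda+O(1)}{\ell-\log2\pi},$$
where the $O(1)$ term is bounded independently of $\lambda$ once $\lambda R$ is large. For a small fixed $\lambda$ and all large $E$, this gives $\|\xi_E(D)\|_2\le\lambda(1-1/\ell)$. Since $\|G(D)\|_2=\lambda$, the claim follows.

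\smallskip

(b) White noise is unbounded on staircases. This is due to Dudley \cite{Du79}, and we include a short proof. Let $Y$ be the supremum of $G$ over the countable family of staircases, and cut $[0,1]^2$ into four equal squares. The union of the lower left square $Q$, a rescaled staircase in the upper left square, and a rescaled staircase in the lower right square is a staircase. So $Y\ge Y':=G(Q)+Y_1+Y_2$, where $Y_1$ and $Y_2$ have the law of $Y/2$.

If $\E Y<\infty$, then $\E Y'=\E Y$, and so $Y=Y'$ almost surely. But $Y\ge G([0,1]^2)$, and $G([0,1]^2)>Y'$ with positive probability, because $Y'$ does not depend on the noise in the upper right square. Therefore $\E Y=\infty$. By the Gaussian zero-one law and Fernique's theorem, the supremum of $|G|$ over staircases is almost surely infinite. Applying Theorem \ref{old} to larger and larger finite families of staircases proves (b). \qed

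\appendix
\section{Ancillary results}

\subsection{Covariances}

\begin{lem}\label{cov}
Let $u,u'$ be components of $(\bb,\nabla\bb)$.
\begin{enumerate}
\item[\rm(i)] For $x=r(\cos\theta,\sin\theta)$ with $r\ge1$,
$$\E[u(0)u'(x)]=r^{-1/2}\big(a(\theta)\cos r+a'(\theta)\sin r\big)+O(r^{-3/2}),$$
where $a,a'$ are bounded. In particular, this covariance is $O(\la x\ra^{-1/2})$ on $\R^2$.
\item[\rm(ii)] $\dim V_z^N\le2(2N+1)$, and $|\la e,e'\ra|\le CN\la z-w\ra^{-1/2}$ for all unit vectors $e\in V_z^N$, $e'\in V_w^N$.
\item[\rm(iii)] $\int_{B(0,r)}\la u(x),e\ra^2dx\le Cr|e|^2$ for all $e\in H$ and $r>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the usual expansion of Bessel functions; see \cite[Appendix A.1]{PV20}. For (ii) and (iii), independence reduces the matter to $k=1$. Let $\omega=(\cos\theta,\sin\theta)$. The map $b(x)\mapsto e^{ix\cdot\omega}$ extends to an isometry from $H$ into $L^2(d\theta/2\pi)$. It sends $V_z^N$ into $e^{iz\cdot\omega}$ times the trigonometric polynomials of degree at most $N$.

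If $P,Q$ are such polynomials with unit norm, then $\psi=P\overline Q$ satisfies $\sup|\psi|+\int|\psi'|\le CN$. Van der Corput's lemma gives $|\int e^{i(z-w)\cdot\omega}\psi\,d\theta|\le CN\la z-w\ra^{-1/2}$, which proves (ii).

Part (iii) is the Agmon--H\"ormander estimate \cite{AH76}. Write $\la u(x),e\ra=\int e^{ix\cdot\omega}a(\theta)\,d\theta$, where $a$ has $L^2$ norm at most $C|e|$. On each of the two arcs where $|\sin\theta|\ge1/\sqrt2$, take $\cos\theta$ as variable, apply Plancherel's theorem in $x_1$, and integrate over $|x_2|\le r$. On the other two arcs, exchange the coordinates.
\end{proof}

\subsection{Chaos}\label{chaos}

We refer to \cite{Nu06,NP12} for multiple integrals $I_n$, contractions $\otimes_a$, the product formula, hypercontractivity, the Poincar\'e inequality, and the integration by parts formula $\Cov(F,Y)=\E\la-\DD L^{-1}F,\DD Y\ra$. We also use the following facts, for $1<p<\infty$.

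\begin{itemize}
\item[(M1)] The operator $\DD^m(-L)^{-m/2}\pi_1$ is bounded from $L^p$ to $L^p(\Omega;H^{\otimes m})$ \cite[Theorem 1.5.1]{Nu06}.
\item[(M2)] Suppose that $a_n=h(1/n)$ for large $n$, with $h$ analytic at $0$. Then the operator that multiplies the $n$-th chaos by $a_n$ is bounded on $L^p$ \cite[Theorem 1.4.2]{Nu06}, and on every $\mathbb D^{s,p}$. This covers $\pi_m$ and $L^{-1}$.
\item[(M3)] For $p\ge2$ and $0<t\le1$, $\|P_tF\|_{s,p}\le C_st^{-s/2}\|F\|_p$. Indeed, Mehler's formula and Bessel's inequality give $|\DD^sP_tF|^2\le C_st^{-s}P_t(F^2)$.
\end{itemize}

For $g\in C_c^1$, the odd chaotic projections of $\mu(g)$ vanish, because $\mu_{-\bb}=\mu_\bb$. The projections of orders two and four are
\begin{equation}\label{low}
\mu(g)^{[2]}=-c_k\int\nabla g\cdot\nabla|\bb|^2\,dx,\qquad\mu(g)^{[4]}=\int g(x)I_4(\kappa_x)\,dx.
\end{equation}
Here $c_k$ is a constant, and $\kappa_x$ is a symmetric linear combination, with constant coefficients, of tensor products of four components of $(\bb(x),\nabla\bb(x))$.

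These formulae follow from the expansions in \cite{NPR19}, restated in \cite[Appendix A.2]{PV20}. They are given there for indicator functions, and extend to continuous $g$ by uniform approximation with step functions. For order two, the density is a multiple of $|\nabla\bb|^2-|\bb|^2=\frac12\Delta|\bb|^2$, and one integrates by parts. Finally, \cite[Propositions 6.1 and 6.2]{NPR19} state that, for a convex body $D$ with $C^1$ boundary,
\begin{equation}\label{var4}
\Var\int_{RD}I_4(\kappa_x)\,dx\sim v|D|R^2\log R,\qquad R\to\infty.
\end{equation}

\begin{thebibliography}{NPRe09}
\bibitem[AH76]{AH76} S. Agmon and L. H\"ormander. Asymptotic properties of solutions of differential equations with simple characteristics. \emph{J. Analyse Math.}, 30, 1976.
\bibitem[AGS08]{AGS08} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, second edition, 2008.
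\bibitem[Ber77]{Be77} M. V. Berry. Regular and irregular semiclassical wavefunctions. \emph{J. Phys. A}, 10, 1977.
\bibitem[Ber02]{Be02} M. V. Berry. Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature. \emph{J. Phys. A}, 35, 2002.
\bibitem[CNN20]{CNN20} S. Campese, I. Nourdin and D. Nualart. Continuous Breuer--Major theorem: tightness and nonstationarity. \emph{Ann. Probab.}, 48, 2020.
\bibitem[Cha09]{Ch09} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Relat. Fields}, 143, 2009.
\bibitem[Dud74]{Du74} R. M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory}, 10, 1974.
\bibitem[Dud79]{Du79} R. M. Dudley. Lower layers in $\R^2$ and convex sets in $\R^3$ are not GB classes. In \emph{Probability in Banach Spaces II}, Lecture Notes in Math. 709, Springer, 1979.
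\bibitem[GP25]{GP25} L. Gass and G. Peccati. Tightness of stationary nodal measures. arXiv:2512.17524, 2025.
\bibitem[GS24]{GS24} L. Gass and M. Stecconi. The number of critical points of a Gaussian field: finiteness of moments. \emph{Probab. Theory Relat. Fields}, 190, 2024.
\bibitem[LNP15]{LNP15} M. Ledoux, I. Nourdin and G. Peccati. Stein's method, logarithmic Sobolev and transport inequalities. \emph{Geom. Funct. Anal.}, 25, 2015.
\bibitem[MRW20]{MRW20} D. Marinucci, M. Rossi and I. Wigman. The asymptotic equivalence of the sample trispectrum and the nodal length for random spherical harmonics. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56, 2020.
\bibitem[NS16]{NS16} F. Nazarov and M. Sodin. Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions. \emph{J. Math. Phys. Anal. Geom.}, 12, 2016.
\bibitem[NPV23]{NPV23} M. Notarnicola, G. Peccati and A. Vidotto. Functional convergence of Berry's nodal lengths: approximate tightness and total disorder. \emph{J. Stat. Phys.}, 190, 2023.
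\bibitem[NN20]{NN20} I. Nourdin and D. Nualart. The functional Breuer--Major theorem. \emph{Probab. Theory Relat. Fields}, 176, 2020.
\bibitem[NP12]{NP12} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem[NPRe09]{NPRe09} I. Nourdin, G. Peccati and G. Reinert. Second order Poincar\'e inequalities and CLTs on Wiener space. \emph{J. Funct. Anal.}, 257, 2009.
\bibitem[NPR19]{NPR19} I. Nourdin, G. Peccati and M. Rossi. Nodal statistics of planar random waves. \emph{Comm. Math. Phys.}, 369, 2019.
\bibitem[Nua06]{Nu06} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Springer, second edition, 2006.
\bibitem[PV20]{PV20} G. Peccati and A. Vidotto. Gaussian random measures generated by Berry's nodal sets. \emph{J. Stat. Phys.}, 178, 2020. Numbering as in arXiv:1909.05549.
\bibitem[Vid21]{Vi21} A. Vidotto. A note on the reduction principle for the nodal length of planar random waves. \emph{Statist. Probab. Lett.}, 174, 2021.
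\end{thebibliography}

\end{document}
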